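\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\K}{{\mathbf K}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cS}{{\cal S}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\p}{\partial}
\newcommand{\Vect}{\operatorname{Vect}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\pf}{\textit{Proof.} }
\newcommand{\eop}{\ \rule{1.5mm}{2.5mm}\medskip}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}

\title{Bracket width of the\\ Lie algebras of Cartan type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
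On a smooth affine variety of characteristic zero, a Stein manifold or a
smooth manifold, the Lie algebras of all, of divergence-free
($\dim\ge3$), of Hamiltonian and of contact vector fields have bracket
width at most two. So do the Poisson algebra of a symplectic structure and
the Lie algebra of differential operators. In each case there are two
fixed elements $a,b$ with $[L,L]=[a,L]+[b,L]$. For all vector fields of an
$n$-dimensional affine variety, the best known bound was $(n+1)^2$. We
also find the exact width in two cases. For the vector fields of a smooth
complex affine curve it is two precisely when the curve is not rational.
For the Hamiltonian vector fields of a closed surface it is one: every
exact $2$-form on a closed oriented surface equals $df\wedge dg$.
\end{abstract}

\section{Introduction}

In \cite{Br}, Brown showed that every element of a finite-dimensional
complex simple Lie algebra is a bracket. The \textit{bracket width} of a
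Lie algebra $L$ measures the failure of this property. It is the least
number of brackets that suffices to write every element of $[L,L]$ as
their sum. The analogous invariant of a simple group can be large. The
first examples, due to Barge and Ghys \cite{BG}, are groups of symplectic
diffeomorphisms, and the commutator width of the Hamiltonian group of a
closed surface is infinite \cite{GG}.

Motivated by these groups, Dubouloz, Kunyavski\u\i\ and Regeta \cite{DKR}
looked for wide simple Lie algebras among the algebras of vector fields of
smooth affine varieties. They proved that the width is at least two for a
non-rational curve with trivial tangent bundle and a single place at
infinity. They also studied Hamiltonian fields on the surfaces $xy=p(z)$,
and obtained the upper bound two when $\deg p=2$. Makedonskyi and Regeta
\cite{MR} found the bound three for curves with trivial tangent bundle,
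the value two for a class of plane curves, and the value one for rational
curves. For an arbitrary smooth affine variety of dimension $n$, Andrist
and Regeta \cite{AR} recently obtained the bound $(n+1)^2$, in any
characteristic other than two. Bouaziz \cite{Bo} proved that these Lie
algebras are finitely generated over $\C$, which yields another bound,
depending on the variety. Single brackets of arbitrary smooth vector
fields on closed manifolds are the subject of \cite{Ze}. These works leave
open whether the width of the vector fields of an affine variety can grow
with the dimension, and even what it is for a general curve. They give no
general bound when a volume, symplectic or contact structure has to be
preserved.

The present paper settles the boundedness problem in characteristic zero,
for the four Cartan types and in the algebraic, holomorphic and smooth
categories: two brackets always suffice. We then compute the width for all
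smooth complex affine curves, and for the Hamiltonian fields of all closed
surfaces. In higher dimensions we do not decide which of the values one
and two is taken.

The upper bound combines three known ideas. The first is that brackets
with the elements of a Lie algebra can be rewritten as brackets with its
generators \cite{BN,Ro}. The second is Lobry's theorem \cite{Lo} that the
iterated brackets of a generic pair of vector fields span all tangent
spaces. We need a version for $1$-jets and for fields that preserve a
structure. The third is Gromov's principle \cite[2.3.8]{Gr} that a generic
underdetermined linear differential operator has a differential right
inverse. Our operators are not generic in his sense, and we construct the
inverse directly.

\section{Notations and definitions}

We treat three settings at once. The space $M$, of dimension $n\ge1$ over
a field $\K$, is
\begin{itemize}
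\item[(a)] a smooth irreducible affine variety over an algebraically
closed field $\K$ of characteristic zero, or
\item[(b)] a connected Stein manifold, with $\K=\C$, or
\item[(c)] a connected smooth manifold without boundary, with $\K=\R$.
\end{itemize}
Functions, bundles and sections are accordingly regular, holomorphic or
smooth. In (a), local coordinates are \'etale coordinates. We use two
standard facts.
\begin{itemize}
\item[(F1)] A surjective morphism of vector bundles over $M$ has a right
inverse.
\item[(F2)] For a vector bundle $E$ and an integer $N$, there is a
finite-dimensional space $V\subset\Gamma(E)$ such that $V\to J^N_xE$ is
onto for every $x\in M$.
\end{itemize}
To get (F2), embed $M$ in an affine space and multiply finitely many
sections that generate $E$ by the polynomials of degree at most $N$. See
\cite{Fo} for the Stein case.

We write $\cA$ for the algebra of functions, $T$ for the tangent bundle,
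$\Vect(M)$ for $\Gamma(T)$, and $L_\xi$ for the Lie derivative. The
differential operators of order at most $k$ on $\cA$ form the space
$\cD^k$, and $\cD=\bigcup_k\cD^k$. By (F1), the symbol identifies
$\cD^k/\cD^{k-1}$ with $\cS_k=\Gamma(S^kT)$. The sum
$\cS=\bigoplus_k\cS_k$ is the Poisson algebra of fiberwise polynomial
functions on $T^*M$.

Each Cartan type is described by a bundle $E$ of potentials and a
differential operator $P:\Gamma(E)\to\Vect(M)$ of order at most one.
\begin{itemize}
\item[(W)] There is no additional structure, $E=T$ and $P=\id$.
\item[(S)] There is a volume form $\eta$, and $n\ge3$. Here
$E=\Lambda^{n-2}T^*$ and $i_{Pu}\eta=du$.
\item[(H)] There is a symplectic form $\omega$. Here $E$ is the trivial
line bundle and $Pu=\{u,\cdot\}$.
\item[(K)] There is a contact distribution $C\subset T$, and $n\ge3$. Here
$E=T/C$ and $Pu$ is the unique contact field that projects to $u$.
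\end{itemize}
Set $\g=P(\Gamma(E))$. The fields $\xi\in\g$ preserve the structure, so
they act on $\Gamma(E)$ and
\begin{equation}[\xi,Pu]=P(L_\xi u).\label{equi}\end{equation}
In particular $\g$ is a Lie algebra.

By the Darboux theorems, each structure is standard in suitable
coordinates at any point. In (a) these coordinates are formal. The
standard structure is homogeneous under a group of translations or, in
type (K), a Heisenberg group. Therefore the morphism
$j^2_xu\mapsto j^1_x(Pu)$ has constant rank. Its image is a subbundle
$J\subset J^1T$ that projects onto $T$. The kernel of this projection is a
subbundle $\h\subset\operatorname{End}T$. The fiber $\h_x$ consists of the
Jacobian matrices $D\xi(x)$ of the fields $\xi\in\g$ that vanish at $x$.

\section{Jets and generic pairs}

Let $d$ be the rank of $J$, and put $q=d+n$ and $N=3q+2$. To two
potentials $u,v$ we associate $a=Pu$, $b=Pv$ and the $2q$ fields
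\begin{equation}\xi_k=(\ad a)^{3k}b,\qquad
\xi_{q+k}=(\ad b)^{3k}a\qquad(1\le k\le q).\label{xi}\end{equation}
Their $1$-jets at $x$ are polynomial functions of $j^N_xu$ and $j^N_xv$.
Let $Z_x\subset J^N_xE\times J^N_xE$ be the algebraic set on which these
$1$-jets fail to span $J_x$.

\begin{lem}\label{codim} The codimension of $Z_x$ is at least $n+1$.
\end{lem}

\pf The pairs with $a(x)=b(x)=0$ form a linear subspace of codimension
$2n\ge n+1$. By symmetry, it remains to fix $u$ with $a(x)\ne0$ and to
bound the codimension of the fiber of $Z_x$ over $j^N_xu$.

Let $E^r$ be the space of formal sections of $E$ at $x$ without terms of
degree less than $r$. The operator $L_a$ maps $E^{r+1}$ to $E^r$. On
leading terms it is the derivative in the direction $a(x)$, which is onto
in characteristic zero. Hence $L_a^{3k}$ maps $E^{3k}$ onto
$E^0/E^3=J^2_xE$, whereas $L_a^{3j}E^{3k}\subset E^3$ for $j<k$. If we
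take $v=v_1+\dots+v_q$ and choose the terms $v_k\in E^{3k}$ one after the
other, we can thus prescribe all the jets $j^2_x(L_a^{3k}v)$,
$1\le k\le q$.

By (\ref{equi}), it follows that the linear map
\[J^N_xE\to(J_x)^q,\qquad j^N_xv\mapsto(j^1_x\xi_1,\dots,j^1_x\xi_q),\]
is onto. The $q$-tuples that do not span a space of dimension $d$ have
codimension $q-d+1=n+1$.\eop

\begin{prop}\label{gen} Let $V\subset\Gamma(E)$ be as in (F2). There are
$u,v\in V$ such that the $1$-jets of the fields (\ref{xi}) span $J$ at
every point of $M$.
\end{prop}

\pf Let $Z\subset V^2\times M$ be the set of triples $(u,v,x)$ with
$(j^N_xu,j^N_xv)\in Z_x$. We must show that $Z$ does not project onto
$V^2$.

In setting (a), the set $Z$ is closed and its fibers over $M$ have
codimension at least $n+1$. So $\dim Z<\dim V^2$.

In settings (b) and (c), take a Darboux chart $U$. Homogeneity gives a
trivialization of $J^NE$ over $U$ in which $Z_x$ does not depend on $x$.
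Over $U$, the set $Z$ is then the preimage of a fixed algebraic set under
a submersion. It is therefore a finite union of submanifolds of dimension
less than $\dim V^2$. Countably many charts cover $M$, so the projection
of $Z$ has measure zero.\eop

We call $(a,b)$ a \textit{generic pair} if the conclusion of Proposition
\ref{gen} holds.

\section{Inversion by differential operators}

Let $G$ be one of the bundles $S^kT$ ($k\ge0$) in type (W), and let $G=E$
in types (S) and (K).

\begin{prop}\label{inv} If $(a,b)$ is a generic pair, there are linear
differential operators $U_a,U_b$ on $\Gamma(G)$ such that
$L_aU_a+L_bU_b=\id$.
\end{prop}

\pf By (F1) there are $\varphi_1,\dots,\varphi_{2q}\in\Gamma(\h^*)$ with
$\sum_i\varphi_i(A)\,j^1\xi_i=A$ for every local section $A$ of $\h$. In
local coordinates this reads
\[\sum_i\varphi_i(A)\,\xi_i=0,\qquad\sum_i\varphi_i(A)\,D\xi_i=A.\]
The coordinate divergence of the first equation gives
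$\sum_i\xi_i(\varphi_i(A))=-\tr A$.

For a tensor field $s$ we have
$L_\xi s=\sum_j\xi^j\p_js-(D\xi)\cdot s$, where the dot is the natural
action of the Lie algebra $\operatorname{End}T$. Consequently
\begin{equation}\sum_iL_{\xi_i}\big(\varphi_i(A)s\big)=-(\tr A)s-A\cdot s.
\label{zero}\end{equation}
In type (K), the endomorphisms $A$ and the operators $L_{\xi_i}$ preserve
$C$, so (\ref{zero}) descends from $T$ to $T/C$.

The right-hand side of (\ref{zero}) defines a bundle morphism
$\mu:\h\otimes G\to G$. We check on each fiber that it is onto.
\begin{itemize}
\item[(W)] For $A=\id$ and $s\in S^kT_x$ we get $\mu(A\otimes s)=-(n+k)s$.
\item[(S)] Here $\h_x=\mathfrak{sl}(T_x)$. Since $n\ge3$, the module
$\Lambda^{n-2}T_x^*$ is irreducible and non-trivial.
\item[(K)] Write $C=\ker\big(dz+\sum_j(x_jdy_j-y_jdx_j)\big)$. The contact
field $2z\p_z+\sum_j(x_j\p_{x_j}+y_j\p_{y_j})$ yields an $A$ that has
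trace $n+1$ and acts on $T/C$ by $2$. So $\mu(A\otimes s)=-(n+3)s$.
\end{itemize}

Let $\nu$ be a right inverse of $\mu$, and put
$\Phi_i=(\varphi_i\otimes\id)\circ\nu$. Equation (\ref{zero}) shows that
$\sum_iL_{\xi_i}\Phi_i=\id$. Each $L_{\xi_i}$ is an iterated commutator of
$L_a$ and $L_b$, hence a linear combination of non-empty words in these
two operators. Sorting the words by their first letter gives $U_a$ and
$U_b$.\eop

\textbf{Remark}: In (\ref{zero}) a sum of Lie derivatives collapses to an
operator of order zero. An identity of Kaliman and Kutzschebauch \cite{KK}
with the same feature is the main tool of \cite{AR}. The gain here is that
all the fields $\xi_i$ lie in a Lie algebra with two generators.

\section{Bracket width for the Lie algebras of vector fields and of
differential operators}

\begin{theo}\label{WSK} In each of the types (W), (S) and (K), there are
$a,b\in\g$ such that
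\[\g=[a,\g]+[b,\g].\]
In type (W), the same vector fields satisfy, for all $k\ge0$,
\[\cS_k=\{a,\cS_k\}+\{b,\cS_k\},\qquad\cD^k=[a,\cD^k]+[b,\cD^k].\]
\end{theo}

\begin{cor}\label{cWSK} In each of the settings (a), (b) and (c), the
following Lie algebras have bracket width at most two: $\Vect(M)$, $\cS$,
$\cD$, the algebra of contact fields and, for $n\ge3$, the algebras of
divergence-free fields and of exact divergence-free fields.
\end{cor}

\pf Take a generic pair $(a,b)$. Proposition \ref{inv} with $G=E$ and
Equation (\ref{equi}) give
\[Pw=[a,PU_aw]+[b,PU_bw]\qquad(w\in\Gamma(E)).\]
This is the first assertion. The second is Proposition \ref{inv} with
$G=S^kT$, because $\{a,s\}=L_as$.

Let $D\in\cD^k$, and write its symbol as $L_as_1+L_bs_2$. If
$D_1,D_2\in\cD^k$ have the symbols $s_1,s_2$, then
$D-[a,D_1]-[b,D_2]\in\cD^{k-1}$. The third assertion follows by induction,
starting from $\cD^{-1}=0$.

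In the corollary, only the algebra of all divergence-free fields remains.
Two such fields satisfy $i_{[\xi,\zeta]}\eta=d(i_\xi i_\zeta\eta)$, so the
derived algebra is contained in the algebra $\g$ of exact fields.\eop

\textbf{Remarks}: 1. By the proof of Proposition \ref{gen}, almost every
pair of potentials in $V$ works.

2. In types (W) and (K), the solution $X,Y$ of $Z=[a,X]+[b,Y]$ is obtained
by applying linear differential operators to $Z$. In the smooth setting it
is therefore supported in the support of $Z$.

\section{Bracket width for the Poisson algebra}

In type (H), the bundle $\h$ acts trivially on $E$ and its elements have
trace zero. So the morphism $\mu$ vanishes, and the Lie algebra $\cA$ need
not be perfect. Let $\dv$ be the divergence with respect to
$\omega^{n/2}$, and set $\cA_0=\dv(\Vect(M))$. This is the space of
functions $h$ for which $h\,\omega^{n/2}$ is exact. For a closed manifold
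it consists of the functions of mean zero, and the equality
$\{\cA,\cA\}=\cA_0$ is classical \cite{ALD}.

\begin{theo}\label{H} There are $f,g\in\cA_0$ such that
\[\{\cA,\cA\}=\cA_0=\{f,\cA_0\}+\{g,\cA_0\}.\]
\end{theo}

\begin{cor} In each of the settings (a), (b) and (c), the Poisson algebra
$\cA$, the Lie algebra of Hamiltonian vector fields, and their derived
algebras have bracket width at most two.
\end{cor}

\pf Hamiltonian fields are divergence-free, so $\{u,w\}=\dv(w\,Pu)$. Thus
$\{\cA,\cA\}\subset\cA_0$.

The divergence maps $J^{N+1}_xT$ onto the space of $N$-jets of functions
at $x$. By (F2) for $T$, the space $V$ of Proposition \ref{gen} can
therefore be taken inside $\cA_0$. We obtain a generic pair $a=Pf$,
$b=Pg$ with $f,g\in\cA_0$.

The fields (\ref{xi}) span $T$. By (F1), any vector field reads
$\xi=\sum_iw_i\xi_i$ with $w_i\in\cA$, and then
$\dv\xi=\sum_i\xi_i(w_i)$. As an operator on $\cA$, each $\xi_i$ is a
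linear combination of words in $a$ and $b$ of length at least two. Hence
$\dv\xi=a(u)+b(v)$ with $u,v\in a(\cA)+b(\cA)\subset\cA_0$. This proves
the theorem. The corollary follows, because the Hamiltonian fields form a
quotient of $\cA$.\eop

\section{Single brackets}

It remains to choose between the values one and two. We do this in the
lowest dimension, for type (W) in the algebraic setting and for type (H)
on closed manifolds.

\subsection{The case of affine curves}

Let $M$ be a curve in setting (a), and assume that $\K$ is uncountable.
Write $M=\overline M\setminus\{p_1,\dots,p_s\}$, where $\overline M$ is
smooth and projective of genus $\gamma$.

\begin{theo}\label{curve} If $\gamma\ge1$, some vector field of $M$ is not
a bracket.
\end{theo}

\begin{cor} The bracket width of $\Vect(M)$ is one if $\gamma=0$ and two
if $\gamma\ge1$.
\end{cor}

\pf Put $\Delta=p_1+\dots+p_s$ and $V_m=H^0(\overline M,T(m\Delta))$. Fix
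$m$ so large that $T(m\Delta)$ is very ample and that the Riemann--Roch
theorem gives
\[\dim V_m=ms+3-3\gamma,\qquad
h^0\big(T^{2}((m-1)\Delta)\big)=(m-1)s+5-5\gamma.\]
The sections of $T(m\Delta)$ with only simple zeros form a dense open set
$V^\circ\subset V_m$.

For integers $l,\alpha_1,\dots,\alpha_s$, let $B$ be the locally closed
set of pairs $(X,Y)\in V_l\times V_l$ such that
\[[X,Y]\in V^\circ,\qquad\min(\ord_{p_i}X,\ord_{p_i}Y)=\alpha_i\quad
(1\le i\le s).\]
We claim that
\begin{equation}\dim B\le ms+6-5\gamma.\label{dimB}\end{equation}

Let $(\dot X,\dot Y)$ be a tangent vector to $B$ at $(X,Y)$. Then $\dot X$
and $\dot Y$ have order at least $\alpha_i$ at $p_i$, and the variation
$\dot Z$ of $Z=[X,Y]$ lies in $V_m$. Consider
\[Q=X\dot Y-Y\dot X,\]
a section of $T^2$ over $M$. A common zero of $X$ and $Y$ in $M$ would be
a multiple zero of $Z$, so there is none. If $Q=0$, it follows that
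$(\dot X,\dot Y)=\lambda\,(X,Y)$ for a function $\lambda$ that is regular
on $M$ and at every $p_i$, hence constant. The linear map
$(\dot X,\dot Y)\mapsto Q$ thus has a kernel of dimension at most one.

Now choose a local parameter at $p_i$, and identify fields with their
coefficients. By symmetry we may assume $\ord_{p_i}X=\alpha_i$. From
$Z=X^2(Y/X)'$ we get
\[X^2\,(Q/X^2)'=\dot Z-2\,(\dot X/X)\,Z.\]
The right-hand side has order at least $-m$. The function $Q/X^2$ is
regular at $p_i$, and its value $c_i$ there is a linear form in
$(\dot X,\dot Y)$. If $c_i=0$, differentiation lowers the order of $Q/X^2$
by exactly one, so that $\ord_{p_i}Q\ge1-m$. On a subspace of codimension
at most $s$ of the tangent space, $Q$ therefore belongs to
$H^0(T^2((m-1)\Delta))$. The tangent space has dimension at most
$s+1+(m-1)s+5-5\gamma$, which is (\ref{dimB}).

The group $SL_2(\K)$ acts freely on $B$ and preserves the bracket. So the
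image of $B$ in $V^\circ$ has dimension at most
$ms+3-5\gamma=\dim V_m-2\gamma$. There are countably many sets $B$. Since
$\K$ is uncountable and $\gamma\ge1$, their images do not cover $V^\circ$.
This proves the theorem.

For $\gamma\ge1$ the corollary follows from Corollary \ref{cWSK}. The case
$\gamma=0$ is \cite[Corollary 2]{MR}: the curve is a subset $\{h\ne0\}$ of
the line, and for any polynomial $w$ one has
$h^{-2k}w'\p=[h^{-k}\p,h^{-k}w\p]$.\eop

\subsection{The case of closed surfaces}

In this subsection everything is smooth, surfaces are oriented, and
embeddings and diffeomorphisms preserve the orientation. We use two
classical results on a connected surface without boundary.
\begin{itemize}
\item \textit{Disc theorem} \cite{Pa}. Two embeddings of a finite disjoint
union of closed discs or rectangles differ by a compactly supported
diffeomorphism.
\item \textit{Moser's theorem} \cite{Mo}. Two area forms whose difference
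has compact support and zero integral differ by a compactly supported
diffeomorphism.
\end{itemize}
The \textit{mass} of a set with respect to a $2$-form $\sigma$ is the
integral of $|\sigma|$ over it. Any open set of finite mass contains
finitely many disjoint closed rectangles that carry all but an arbitrarily
small part of its mass. If $I$ is a segment, $Y$ is a segment or a circle,
and $\sigma=h\,dt\wedge dy$ on $I\times Y$, we denote by
$m_\sigma(t)=\int_Yh(t,y)\,dy$ the fiber integral. The norm $\|\cdot\|$ is
that of $L^1(I)$.

\begin{lem}\label{strip} (i) Let $\sigma>0$ on a rectangle $I\times Y$.
Let $m$ be a positive function that agrees with $m_\sigma$ near $\p I$ and
has the same integral. Then $m=m_{\phi^*\sigma}$ for a diffeomorphism
$\phi$ supported in the interior.

(ii) Let $I\times Y^+$ and $I\times Y^-$ be disjoint rectangles in
$I\times Y$, on which $\sigma$ is positive and negative respectively.
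Denote by $m_\pm$ the fiber integrals of $|\sigma|$ over them. Let $r$ be
supported in the interior of $I$, with
\[\int r=0,\qquad\|r\|<\int\min(m_+,m_-).\]
Then $m_{\phi^*\sigma}=m_\sigma+r$ for a diffeomorphism $\phi$ supported
in the interiors of the two rectangles.
\end{lem}

\pf (i) Choose a cutoff $\chi(y)$, supported in the interior of $Y$, such
that $m_{(1-\chi)\sigma}<m$. The function
$\lambda=(m-m_{(1-\chi)\sigma})/m_{\chi\sigma}$ is positive and equals $1$
near $\p I$. Apply Moser's theorem to $\sigma$ and
$(1-\chi+\lambda\chi)\sigma$.

(ii) The function $\min(m_++r,m_-)$ is positive near $\p I$ and has
positive integral. So there is a smooth function $v$, supported in the
interior, that is strictly smaller and has positive integral. Put
$u=-v+\beta\int v$, where $\beta\ge0$ is a bump function of integral one.
Then $\int u=0$, and the functions $m_++r+u$ and $m_-+u$ are positive. By
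(i) they can be made the new fiber integrals of $|\sigma|$ over the two
rectangles.\eop

\begin{lem}\label{ann} Let $\sigma$ be a $2$-form of integral zero on
$A=[0,1]\times S^1$. Assume that $m_\sigma$ vanishes near $0$ and $1$, and
that $\sigma$ takes both signs on each boundary circle. Then
$m_{\phi^*\sigma}=0$ for a diffeomorphism $\phi$ supported in the
interior.
\end{lem}

\pf We replace $\sigma$ three times by a pullback.

(i) Choose four small rectangles $[0,\epsilon]\times Y_0^\pm$ and
$[1-\epsilon,1]\times Y_1^\pm$, over disjoint arcs of $S^1$, on which
$\pm\sigma>0$. We take their total mass to be less than half that of $A$.
After a stretching in the $t$-direction, equal to the identity near
$\p A$, they become
\[R_0^\pm=[0,2/3]\times Y_0^\pm,\qquad R_1^\pm=[1/3,1]\times Y_1^\pm.\]
Let $m_R$ be the fiber integral of $\sigma$ over their union, and let $A'$
be their complement in the interior of $A$. The set $A'$ is connected.
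Moreover $\int m_R=-\int_{A'}\sigma$ and $\|m_R\|<\int_{A'}|\sigma|$.
Adding a suitable positive constant to the positive and negative parts of
$-m_R$, we can therefore write $-m_R=e_+-e_-$, where $e_\pm>0$ and
$\int e_\pm$ is the mass of $A'\cap\{\pm\sigma>0\}$.

(ii) Take disjoint rectangles in $A'\cap\{\sigma\ne0\}$ that carry almost
all the mass of $A'$. By the disc theorem in $A'$, we may assume that they
have the form $[\epsilon',1-\epsilon']\times Y_j$, with $\epsilon'$ small.
Lemma \ref{strip}(i) makes the fiber integral of $|\sigma|$ over each of
them $L^1$-close to a multiple of $e_+$ or of $e_-$, according to the sign
of $\sigma$. The fiber integral of $\sigma$ over $A'$ is then close to
$e_+-e_-$. In this way $\|m_\sigma\|$ becomes as small as we wish, while
$\sigma$ is unchanged on the $R_i^\pm$ and near $\p A$.

(iii) Using a cutoff and a bump function supported in $(1/3,2/3)$, write
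$-m_\sigma=r_0+r_1$. Here $r_0$ is supported in $(0,2/3)$ and $r_1$ in
$(1/3,1)$, with $\int r_i=0$ and $\|r_i\|\le2\|m_\sigma\|$. Apply Lemma
\ref{strip}(ii) to $r_0$ on $R_0^\pm$ and to $r_1$ on $R_1^\pm$.\eop

If $\sigma=df\wedge dg$, the critical points of $f$ must lie in the zero
set of $\sigma$, which can be very irregular. The next lemma replaces a
Morse singularity by a model adapted to this set. We denote by $D(\rho)$
the closed disc of radius $\rho$ in $\R^2$.

\begin{lem}\label{loc} Let $\sigma$ be a $2$-form on a surface, and let
$c$ be an embedded arc that joins $\{\sigma<0\}$ to $\{\sigma>0\}$. Let
$F$ be one of the functions $x^2+y^2$, $y^2-x^2$, $-x^2-y^2$. For small
$\delta>0$ there are an embedding $\psi$ of $D(5/4)$ into the surface and
functions $f,g$ on $D(5/4)$ such that
\[\psi^*\sigma=\delta\,df\wedge dg,\qquad f=F\mbox{ outside }D(1/4).\]
As $\delta\to0$, the image of $\psi$ lies in arbitrarily small
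neighborhoods of $c$, and $f,g$ stay bounded in $C^1$. The function $g$ is
not constant on the circle $x^2+y^2=1/2$.
\end{lem}

\pf Since $(f,g)$ can be replaced by $(-f,-g)$, we may assume
$F=\pm x^2+y^2$. Fix a function $\theta(x)$ that vanishes near $0$ and
equals $1$ for $|x|\ge1/16$. Let $0<\epsilon<1/32$.

Choose positively oriented coordinates $(u,y)$ near $c$, in which
$c=\{0\}\times[-2,2]$ and $\sigma=h\,dy\wedge du$. By parametrizing $c$
suitably we obtain $y\,h(0,y)>0$ for $|y|\ge\epsilon$. There is then a
positive function $w(y)$ such that $k(y)=w(y)h(0,y)$ equals $2y$ for
$|y|\ge2\epsilon$, while on $[-2\epsilon,2\epsilon]$ it is bounded by $1$
and has integral zero. Indeed, take $w$ very small on
$[-\epsilon,\epsilon]$, and adjust the integral on the two adjacent
intervals, where $h(0,y)$ has opposite signs.

On $[-2,2]^2$, put $\psi_\delta(x,y)=(\delta w(y)x,y)$ and
\[f_\delta(x,y)=\pm x^2+4+\int_{-2}^yw(z)\,h(\delta w(z)x,z)\,dz.\]
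Then $\psi_\delta^*\sigma=\delta\,df_\delta\wedge dx$. As $\delta\to0$,
the function $f_\delta$ converges in $C^\infty$ to $f_0=F+e(y)$, where $e$
is supported in $[-2\epsilon,2\epsilon]$ and $|e|\le8\epsilon$.

Fix $\epsilon$ so small that
\[\Theta_0(x,y)=\Big(x\sqrt{1\mp\theta(x)e(y)/x^2},\;y\Big)\]
is an embedding of $D(3/2)$ into $(-2,2)^2$. This only requires the
$x$-derivative of the first component to be positive, a condition that
involves no derivative of $e$. We have $f_0\circ\Theta_0=F$ outside
$D(1/8)$, and $F$ is a submersion there. The implicit function theorem,
applied along the gradient lines of $F$, and a cutoff give embeddings
$\Theta_\delta$ of $D(5/4)$ that converge to $\Theta_0$ and satisfy
$f_\delta\circ\Theta_\delta=F$ outside $D(1/4)$.

Take $\psi=\psi_\delta\circ\Theta_\delta$, $f=f_\delta\circ\Theta_\delta$
and $g=x\circ\Theta_\delta$. The limit of $g$ has the sign of $x$, which
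gives the last assertion.\eop

\begin{theo}\label{surf} Let $\sigma$ be a smooth $2$-form of integral
zero on a closed connected oriented surface $M$. There are smooth
functions $f,g$ on $M$ such that $\sigma=df\wedge dg$.
\end{theo}

\begin{cor} On a closed connected symplectic surface, every smooth
function of mean zero is a Poisson bracket. The Poisson algebra and the
Lie algebra of Hamiltonian vector fields have bracket width one.
\end{cor}

\pf The corollary is the theorem for $\sigma=h\omega$. To prove the
theorem we may assume $\sigma\ne0$, so that $\sigma$ takes both signs. We
may also replace $\sigma$ by any pullback under a diffeomorphism.

(i) \textit{The model.} Take a Morse function $F$ on $M$ with one minimum,
of value $-L$, one maximum, of value $L$, and all saddles on the level
$0$. After multiplying $F$ by a constant, we have $L\ge5$ and the critical
points have disjoint Morse charts $D(2)$. Let $D_j$ be the unit discs of
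these charts.

The set $\{|F|\le1/2\}$, with the interiors of the $D_j$ removed, is a
disjoint union of bands $B_i=[-1/2,1/2]\times Y_i$, on which $F$ is the
first coordinate $t$. Each $Y_i$ is a segment or a circle. In each band
fix two disjoint rectangles $R_i^\pm=[-1/2,1/2]\times Y_i^\pm$, away from
the discs $D_j$. We parametrize $Y_i$ so that the segments $Y_i^\pm$ have
length one.

(ii) \textit{Positioning $\sigma$.} Choose disjoint arcs $c_j$ from
$\{\sigma<0\}$ to $\{\sigma>0\}$, one for each critical point. For a small
$\kappa>0$, now fixed, embed the $R_i^\pm$ disjointly into
$\{\pm\sigma>0\}$, away from the arcs, so that $\sigma$ pulls back to
$\pm\kappa\,dt\wedge dy$.

For small $\delta$, Lemma \ref{loc} embeds $D_j$ near $c_j$. In the
complement of all these images, choose finitely many disjoint rectangles
that carry all but $\delta$ of its mass. Identify them with rectangles in
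$\{F>1/2\}\setminus\bigcup D_j$. By the disc theorem, all these embeddings
extend to one diffeomorphism of $M$, and we pull $\sigma$ back by it.

The functions of Lemma \ref{loc} now give global functions $f$ and $g_0$
on $M$, bounded in $C^1$ as $\delta\to0$. We have $f=F$ outside the discs
of radius $1/4$, and
\[\rho=\sigma-\delta\,df\wedge dg_0\]
vanishes on every $D_j$. The contributions of $R_i^+$ and $R_i^-$ cancel
on each level, and the rest of $\{F\le1/2\}$ has mass $O(\delta)$. Hence
$\|m_\rho\|=O(\delta)$ on every band, and
$\tau=\int_{\{F\le-1/4\}}\sigma$ is $O(\delta)$.

(iii) \textit{The bands.} Choose functions $r_i$, supported in
$(-1/2,1/2)$, that agree on $[-1/3,1/3]$ with the fiber integral of
$-\rho$ over $B_i$ and satisfy
\[\int r_i=0,\qquad\sum_i\int_{-1/2}^{-1/4}r_i=-\tau.\]
A fixed cutoff and two fixed bump functions, supported in $(-1/2,-1/3)$
and $(1/3,1/2)$, achieve this with $\|r_i\|=O(\delta)$. Fix $\delta$ such
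that $\|r_i\|<\kappa$ for all $i$, and apply Lemma \ref{strip}(ii) to the
rectangles $R_i^\pm$.

For the new form $\sigma$ and the corresponding $\rho$, we have $m_\rho=0$
on $[-1/3,1/3]$ in every band, and
\begin{equation}\int_{\{F\le-1/4\}}\sigma=0.\label{low}\end{equation}
Integration along $Y_i$ solves $\rho=\delta\,dt\wedge dg_1$ for $|t|<1/3$.
If $Y_i$ is a segment, the solution that vanishes at one end vanishes at
both. It does so to infinite order, since $\rho=0$ on the discs. So $g_1$
extends by zero into the discs, and
$\sigma=\delta\,df\wedge d(g_0+g_1)$ on $\{|F|<1/3\}$.

(iv) \textit{The annuli.} The equation $\sigma=\delta\,df\wedge dg$ is now
solved outside the two annuli
\[A_\pm=\{1/4\le\pm F\le L-1/2\},\]
and near their boundaries. On these annuli $f=F$. By Stokes' theorem,
$\sigma$ has integral zero over each component of their complement.
Together with (\ref{low}) and $\int_M\sigma=0$, this gives
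$\int_{A_\pm}\sigma=0$.

Near the boundary circles the equation holds, so $m_\sigma$ vanishes
there. The form $\sigma$ takes both signs on the circles $F=\pm1/4$,
because they cross the rectangles $R_i^+$ and $R_i^-$. It also takes both
signs on the circles $F=\pm(L-1/2)$, because $g_0$ is not constant on
them. By Lemma \ref{ann} we may assume $m_\sigma=0$ throughout $A_\pm$.

Integration along the level circles now solves the equation on $A_\pm$.
Near each boundary circle, this solution differs from the previous one by
a function of $F$. After adding a suitable function of $F$ on each
annulus, the solutions glue to a function $g$ on $M$, and
$\sigma=d(\delta f)\wedge dg$.\eop

\textbf{Remark}: In Theorem \ref{surf} the function $f$ has to depend on
$\sigma$, since $df\wedge dg$ vanishes at the critical points of $f$. For
the same reason, on a closed manifold the two fixed functions of Theorem
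\ref{H} cannot be replaced by one.

\end{document}
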